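\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hd}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the traveling salesman theorem in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75, 53C17}
\keywords{Carnot group, traveling salesman theorem, stratified $\beta$-numbers}

\begin{abstract}
  We give a short, self-contained proof of both directions of S. Li's traveling salesman theorem, which characterizes the subsets of rectifiable curves in a Carnot group by their stratified $\beta$-numbers.  For necessity, we minimize a sum of Riemannian diameters over connected families of small sets, and show that the increments of this minimum from scale to scale control the $\beta$-numbers.  The curve is never parameterized, and flat arcs need no separate treatment.  For sufficiency, we combine the middle-third cut of Bishop and Peres with a rule that discards and rebuilds the pieces wherever they become crowded.
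\end{abstract}

\maketitle

\section{Introduction}

Which subsets of a metric space are contained in a curve of finite length?  This is the analyst's traveling salesman problem.  Jones \cite{Jones} solved it in the plane by means of the numbers
\begin{align}
  \beta_E(x,r) = \inf_L \sup_{z \in E \cap B(x,r)} \frac{d(z,L)}{r}, \label{e:beta}
\end{align}
where $L$ runs over lines.  He showed that the shortest curve through $E \subset \R^2$ has length comparable to $\diam(E) + \int_0^\infty \int_{\R^2} \beta_E(x,r)^2 \,dx\, r^{-2}dr$.  Okikiolu \cite{Ok} completed the extension to $\R^n$, and Schul \cite{Schul} treated Hilbert space.  Different Euclidean proofs, based on convex hulls and integral geometry, are due to Bishop and Peres \cite{BP} and to Bishop \cite{Bishop}.

In a Carnot group one lets $L$ run over horizontal lines.  The resulting numbers were studied in the Heisenberg group in \cite{FFP,Juillet,LS1,LS2} and in general Carnot groups in \cite{CLZ}.  Li \cite{Li} showed that in some groups no power of \eqref{e:beta} gives a characterization, and he found a replacement that does.  Let $G$ have step $s$, and let $\pi_i : G \to G_i$ be the projection onto the quotient by the layers above the $i$th.  Equip each $G_i$, including $G_s = G$, with a homogeneous metric, always written $d$.  Li's {\it stratified $\beta$-numbers} are given by
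\begin{align}
  \hat{\beta}_E(x,r)^{2s} = \inf_L \sum_{i=1}^s \sup_{z \in E \cap B(x,r)} \left( \frac{d(\pi_i(z),\pi_i(L))}{r} \right)^{2i}, \label{e:strat}
\end{align}
where $L$ runs over horizontal lines and an empty supremum is $0$.  Our purpose is to give a new proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.5]{Li}}] \label{th:main}
  Let $G$ be a Carnot group of step $s$ and Hausdorff dimension $Q$, and put
  \begin{align*}
    \hat{\beta}(E) = \int_0^\infty \int_G \hat{\beta}_E(x,r)^{2s} \,dx \,\frac{dr}{r^Q}.
  \end{align*}
  There is a constant $C$, depending only on $G$ and the metrics, such that the following hold for every $E \subset G$.
  \begin{enumerate}[label=(\arabic*)]
    \item Every curve $\Gamma \supset E$ satisfies $\diam(E) + \hat{\beta}(E) \leq C\Hd^1(\Gamma)$.
    \item If $\diam(E) + \hat{\beta}(E)$ is finite, some curve $\Gamma \supset E$ satisfies $\Hd^1(\Gamma) \leq C(\diam(E) + \hat{\beta}(E))$.
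  \end{enumerate}
  In particular, $E$ is contained in a rectifiable curve exactly when $\diam(E) + \hat{\beta}(E) < \infty$.
\end{theorem}

The proof in \cite{Li} begins with upper and lower bounds for the excess in the triangle inequality of the Hebisch--Sikora norm.  For (1), it then parameterizes the curve, builds cubes and filtrations by arcs, and estimates flat and non-flat balls by two separate arguments, relying on \cite{Schul,LS1,CLZ}.  For (2), it invokes the farthest insertion algorithm of \cite{FFP}.  Badger, Li and Zimmerman \cite{BLZ} later gave a more flexible construction of the curve, again using the Hebisch--Sikora norm.  For intrinsic Lipschitz graphs in Heisenberg groups, Chen, F\"assler and Zambanini \cite{CFZ} obtained an estimate of type (1) from Dorronsoro's theorem.

We use none of these tools, and we do not assume the Euclidean theorem.  Our only inputs on Carnot groups are the textbook facts of Section \ref{s:prelim}.

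Part (1) comes from a single inequality.  Let $\Phi(r)$ be the least sum of diameters of a connected family of subsets of $\Gamma$ that have size at most $r$ and come within $r$ of every point of $\Gamma$.  Distances are measured here in the Riemannian approximation of $G$ at scale $r$.  Let $H(r)$ be the contribution of scale $r$ to a discrete form of $\hat{\beta}(\Gamma)$.  For a large constant $K$ we prove that
\begin{align}
  H(r) \leq C \big( \Phi(r/K) - \Phi(Kr) \big) + \tfrac12 H(r/K). \label{e:intro}
\end{align}
Since $\Phi$ and $H$ are at most $C\Hd^1(\Gamma)$, summing over scales gives (1).  To prove \eqref{e:intro}, we merge small sets into large ones and record how much is saved.  The usual difficulty, a ball crossed by several nearly straight and nearly coincident arcs, is passed down by the last term of \eqref{e:intro} until it reaches the scale at which the arcs separate.  There merging saves a definite amount.

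For part (2) we cut $E$ into smaller and smaller pieces, as Bishop and Peres do in the plane \cite[Section 10.5]{BP}; see also \cite{AGN}.  They control the pieces near a given point through the areas of their convex hulls.  We observe instead that if too many pieces are close together, it is cheaper to throw them away and start again there.

\section{Preliminaries} \label{s:prelim}

See \cite{BLU,LD} for background.  A Carnot group $G$ of step $s$ is a connected, simply connected Lie group whose Lie algebra splits as $\g = V_1 \oplus \dots \oplus V_s$, with $[V_1,V_i] = V_{i+1}$, $V_s \neq 0$ and $V_{s+1} = 0$.  We identify $G$ with $\g$ by the exponential map and write $g = (g_1,\dots,g_s)$.  The group law is polynomial, the identity is $0$, and each $t \mapsto tg$ is a one-parameter subgroup.  The map $\pi_i(g) = (g_1,\dots,g_i)$ is a homomorphism onto the Carnot group $G_i$, and $G_1 = (V_1,+)$.  The dilations $\delta_\lambda(g) = (\lambda g_1,\dots,\lambda^s g_s)$ are automorphisms.  We fix a Euclidean norm $|\cdot|$ on $\g$ for which the layers are orthogonal.

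A {\it homogeneous metric} is a continuous left-invariant metric that is multiplied by $\lambda$ under $\delta_\lambda$.  For any such metric, $d(0,g)$ is comparable to $\max_j |g_j|^{1/j}$.  Lebesgue measure $dx$ is left-invariant and is multiplied by $\lambda^Q$ under $\delta_\lambda$.  In particular, $(G,d)$ is doubling.

Let $M(g)$ be the differential at $0$ of left translation by $g$.  The {\it velocity} of a piecewise smooth path $\sigma$ is the $\g$-valued function $u$ defined by $\sigma' = M(\sigma)u$.  Its first component is $u_1 = (\pi_1 \circ \sigma)'$.  The Carnot--Carath\'eodory distance between two points is the infimum of $\int |u|$ over the paths joining them with $u \in V_1$.  It is a geodesic homogeneous metric.

If the metrics on the $G_i$ change by a factor of at most $\Lambda$, the new value of $\hat{\beta}_E(x,r)$ is at most $\Lambda^2$ times the old value of $\hat{\beta}_E(x,\Lambda r)$.  So the truth of Theorem \ref{th:main} does not depend on the metrics.  {\it From now on $d$ is the Carnot--Carath\'eodory metric on each $G_i$.}  It is Euclidean on $G_1$, and the $\pi_i$ are $1$-Lipschitz.

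We will use the standard Riemannian approximations of $d$.  For $r > 0$, let $\rho_r$ be the left-invariant Riemannian distance in which a path has length $\int |u|_r$, where
\begin{align*}
  |u|_r^2 = \sum_{i=1}^s r^{2-2i} |u_i|^2.
\end{align*}
Write $\rho = \rho_1$.  Directly from the definitions,
\begin{gather}
  \rho_{\lambda r}(\delta_\lambda(x),\delta_\lambda(y)) = \lambda \rho_r(x,y), \label{e:scale} \\
  |\pi_1(x) - \pi_1(y)| \leq \rho_R(x,y) \leq \rho_r(x,y) \leq d(x,y), \qquad r \leq R. \label{e:mono}
\end{gather}
Also $\rho_r(0,g) \leq |g|_r$, because $t \mapsto tg$ has velocity $g$.  The metrics $d$, $\rho$ and $|\cdot|$ have the same bounded sets, and on each bounded set $\rho$ is biLipschitz to $|\cdot|$.

A {\it horizontal line} is a set $L = \{g \cdot (tv) : t \in \R\}$ with $v \in V_1$ and $|v| = 1$.  If $a,b \in L$, then $u = a^{-1}b$ lies in $V_1$, the points $a \cdot (tu)$ lie on $L$, and for the pair $a,b$ all four quantities in \eqref{e:mono} equal $|u|$.

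Balls are closed.  The symbols $B(x,t)$ and $\diam$ refer to $d$, while $B_r(x,t)$ and $\diam_r$ refer to $\rho_r$.  A set is {\it $t$-separated} if its points are at mutual distances greater than $t$.  The letter $C$ denotes constants that depend only on $G$ and $|\cdot|$.

\section{Lemmas}

This section contains three estimates on the group and one combinatorial remark.  The first estimate relates $\rho_r$ to the terms of \eqref{e:strat}.  That $\hat{\beta}$ has a Riemannian description is an observation of Li \cite[Proposition 1.6]{Li}.  We need only its easy half.

\begin{lemma} \label{l:layers}
  If $\rho_r(p,q) \leq 11r$, then $\big(d(\pi_i(p),\pi_i(q))/r\big)^i \leq C\rho_r(p,q)/r$ for every $i$.
\end{lemma}

\begin{proof}
  By translation and \eqref{e:scale}, assume $q = 0$ and $r = 1$.  Then $p$ lies in a fixed bounded set, so
  \[
    d(\pi_i(p),0)^i \leq C \max_{j \leq i} |p_j|^{i/j} \leq C|p| \leq C\rho(p,0). \qedhere
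  \]
\end{proof}

The next lemma says that a horizontal line which is close to $L$ at two points is close to $L$ around them.  As in \cite[Lemma 4.2]{Li}, the reason is smoothness of the group law.

\begin{lemma} \label{l:two-points}
  Let $L$ be a horizontal line, $a \in G$, and $u \in V_1$ with $|u| \leq 1$.  If $a$ and $a \cdot u$ are within $\rho$-distance $\eta$ of $L$, then $\rho(a \cdot (tu),L) \leq C\eta$ for $|t| \leq 2$.
\end{lemma}

\begin{proof}
  We may assume $a = 0$.  As $\rho(tu,L) \leq 2 + \eta$, we may also assume $\eta \leq 1$.  Choose points $a'$ and $a' \cdot u'$ of $L$ within $\eta$ of $0$ and $u$, respectively.  Then $|a'| \leq C\eta$ and $u' \in V_1$, and applying $\pi_1$ gives $|u - u'| \leq 2\eta$.  The point $a' \cdot (tu')$ lies on $L$.  Since multiplication is Lipschitz on bounded sets, its distance from $0 \cdot (tu)$ is at most $C(|a'| + |u - u'|) \leq C\eta$.
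\end{proof}

We come to our only curvature estimate.  A nearly shortest path for $\rho$ need not be close to a horizontal line.  It is, however, if its length is close to the distance between its endpoints in the smaller metric $\rho_K$.

\begin{lemma} \label{l:curvature}
  There are constants $K_0, C \geq 1$ with the following property.  If $K \geq K_0$ and $x_0,\dots,x_n \in G$ satisfy $T := \sum_{i=1}^n \rho(x_{i-1},x_i) \leq 300$, then there is a horizontal line $L$ with
  \begin{align*}
    \max_i \rho(x_i,L)^2 \leq C \big( T - \rho_K(x_0,x_n) \big).
  \end{align*}
\end{lemma}

\begin{proof}
  Assume $x_0 = 0$.  Join consecutive points by shortest $\rho$-geodesics to get a path $\sigma : [0,1] \to G$ whose velocity $u$ has constant norm $T$.  Let $v = \pi_1(x_n) = \int_0^1 u_1 \in V_1$.  Expanding the square gives
  \begin{align*}
    \eta^2 := \int_0^1 |u - v|^2 = T^2 - |v|^2.
  \end{align*}
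  The paths $\sigma(t)$ and $tv$ stay in a fixed bounded set, on which $M$ is bounded and Lipschitz.  Hence
  \begin{align*}
    |(\sigma(t) - tv)'| = |M(\sigma(t))u(t) - M(tv)v| \leq C|u(t) - v| + C|\sigma(t) - tv|.
  \end{align*}
  By Gr\"onwall's inequality and $\int_0^1 |u-v| \leq \eta$, there is a constant $C_0 \geq 1$ with
  \begin{align}
    |\sigma(t) - tv| \leq C_0 \eta, \qquad t \in [0,1]. \label{e:gronwall}
  \end{align}
  Take $K_0 = 2C_0$.  Using \eqref{e:gronwall} at $t = 1$,
  \begin{align*}
    \rho_K(0,x_n)^2 \leq |x_n|_K^2 \leq |v|^2 + K^{-2}|x_n - v|^2 \leq T^2 - \tfrac34 \eta^2.
  \end{align*}
  Thus $\frac34 \eta^2 \leq 600(T - \rho_K(0,x_n))$.  By \eqref{e:gronwall}, a horizontal line containing $\R v$ has the required property.
\end{proof}

A finite family $\cA$ of nonempty sets, with repetitions allowed, is {\it connected} if the graph that joins intersecting members is connected.  We write $\bigcup \cA$ for the union of the members.  Both directions of the theorem proceed by modifying such families.

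\begin{lemma} \label{l:replace}
  Let $\cA$ and $\cC'$ be nonempty connected families, and let $\emptyset \neq \cC \subset \cA$.  If each member of $\cA \setminus \cC$ that meets $\bigcup \cC$ also meets $\bigcup \cC'$, then $(\cA \setminus \cC) \cup \cC'$ is connected.
\end{lemma}

\begin{proof}
  From any member of $\cA \setminus \cC$, follow a path in the graph of $\cA$ until it first enters $\cC$.  The last member before the entry meets a member of $\cC'$.
\end{proof}

\section{Necessity}

Since $\diam(E)$ and $\hat{\beta}(E)$ increase with $E$, part (1) of Theorem \ref{th:main} follows from the next statement.

\begin{theorem} \label{th:necessity}
  If $\Gamma \subset G$ is connected, then $\diam(\Gamma) + \hat{\beta}(\Gamma) \leq C\Hd^1(\Gamma)$.
\end{theorem}

Write $\ell = \Hd^1(\Gamma)$ and $D = \diam(\Gamma)$.  We may assume $\ell < \infty$ and $D > 0$.  For $x \in \Gamma$, the $1$-Lipschitz function $d(x,\cdot)$ maps $\Gamma$ onto an interval.  It follows that $D \leq \ell$ and that $\Hd^1(\Gamma \cap B(x,t/2)) \geq t/2$ for $t \leq D$.  Therefore
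\begin{align}
  \#X \leq 2\ell/t \qquad \text{if } X \subset \Gamma \text{ is $t$-separated for $d$ and } t \leq D. \label{e:count}
\end{align}
As $\rho$-bounded sets are $d$-bounded, \eqref{e:scale} shows that $\diam_r(\Gamma) \leq 202r$ implies $D \leq Cr$.  So there is a constant $c \in (0,1)$ such that
\begin{align}
  \diam_r(\Gamma) > 202r \qquad \text{for all } r \leq r_0 := cD. \label{e:large}
\end{align}
Let $K \geq \max\{K_0,300\}$.  We will fix $K$ in Section \ref{s:sum}, and until then no constant depends on it.

\subsection{Webs and shortcuts}

For $x \in \Gamma$ and $r > 0$, define
\begin{align*}
  h(x,r) = \inf_L \sup_{z \in \Gamma \cap B_r(x,10r)} \rho_r(z,L), \qquad H(r) = \sup_X \sum_{x \in X} \frac{h(x,r)^2}{r}.
\end{align*}
Here $L$ runs over horizontal lines, and $X$ runs over subsets of $\Gamma$ that are $300r$-separated for $\rho_r$.  Any line through $x$ shows that $h(x,r) \leq 10r$.

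An {\it $r$-web} is a connected family $\cA$ of finite subsets of $\Gamma$ such that $\diam_r(A) \leq r$ for all $A \in \cA$, and every point of $\Gamma$ is within $\rho_r$-distance $r$ of $\bigcup \cA$.  Put
\begin{align*}
  \cost_r(\cA) = \sum_{A \in \cA} \diam_r(A), \qquad \Phi(r) = \inf \{ \cost_r(\cA) : \cA \text{ is an $r$-web} \}.
\end{align*}
By \eqref{e:mono}, $\Phi$ is nonincreasing.

\begin{lemma} \label{l:bounded}
  For $r \leq r_0$ we have $H(r) \leq 200\ell$ and $\Phi(r) \leq 8\ell$.
\end{lemma}

\begin{proof}
  The sets $X$ in the definition of $H(r)$ are $r$-separated for $d$, so the first bound follows from \eqref{e:count}.  For the second, let $X \subset \Gamma$ be a maximal $r/4$-separated set for $d$.  It has at most $8\ell/r$ points.  The relatively closed sets $\Gamma \cap B(x,r/4)$, $x \in X$, cover the connected set $\Gamma$, so they form a connected family.  Hence the sets $X \cap B(x,r/2)$, $x \in X$, also form a connected family.  This family is an $r$-web of cost at most $8\ell$.
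\end{proof}

We now describe how to coarsen a web.  Fix $r \leq r_0$ and an $(r/K)$-web $\cA$.  Given $x \in \Gamma$, let $B = B_r(x,100r)$.  The members of $\cA$ that meet $B$ form a nonempty family of subsets of $B_r(x,101r)$.  We call its connected components the {\it clusters} at $x$.

Every cluster has a point outside $B$.  Otherwise the cluster would contain every member of $\cA$ that meets its union, and so it would be all of $\cA$.  This would give $\Gamma \subset B_r(x,101r)$, contrary to \eqref{e:large}.

A {\it shortcut} at $x$ takes a subfamily $\cC \subset \cA$ made up of one or more clusters and replaces it by the single nonempty set $U = (\bigcup \cC) \setminus B$.  The {\it saving} of the shortcut is
\begin{align*}
  \cost_{r/K}(\cC) - \diam_{Kr}(U).
\end{align*}
Let $\Delta(x)$ be the largest saving of a shortcut at $x$.

\begin{lemma} \label{l:savings}
  If $X \subset \Gamma$ is $300r$-separated for $\rho_r$, then $\sum_{x \in X} \Delta(x) \leq \cost_{r/K}(\cA) - \Phi(Kr)$.
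\end{lemma}

\begin{proof}
  Take the best shortcut at each $x \in X$ in turn.  The shortcuts do not interfere, as the balls $B_r(x,101r)$ are disjoint.  In each of them, a member outside $\cC$ that meets $\bigcup \cC$ must miss $B$, by the definition of clusters, and so it meets $U$.  By Lemma \ref{l:replace} the family stays connected.

  In the metric $\rho_r$, each new set has diameter at most $202r$, and each deleted point is within $202r$ of a new set.  Since $K \geq 300$, \eqref{e:mono} shows that the result is a $Kr$-web whose $\cost_{Kr}$ is at most $\cost_{r/K}(\cA) - \sum_{x \in X} \Delta(x)$.
\end{proof}

\subsection{Small savings imply flatness}

We keep $r$ and $\cA$ as above.  The following proposition is the main step.

\begin{proposition} \label{p:local}
  There is a constant $C_1$, independent of $K$, such that for every $x \in \Gamma$ there is a point $z \in \Gamma \cap B_r(x,10r)$ with
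  \begin{align*}
    h(x,r)^2 \leq C_1 \big( Kr\Delta(x) + h(z,r/K)^2 \big).
  \end{align*}
\end{proposition}

\begin{proof}
  By \eqref{e:scale} we may assume $r = 1$.  Write $\epsilon = 1/K$, $\Delta = \Delta(x)$ and $Z = \Gamma \cap B_1(x,10)$.  If $\Delta \geq \epsilon$, then $h(x,1)^2 \leq 100 \leq 100K\Delta$.  So suppose $\Delta < \epsilon$.

  \smallskip
  {\it Step 1: each cluster is close to a chain.}  Let $\cC$ be a cluster and $U = (\bigcup \cC) \setminus B$.  Choose $p,q \in U$, possibly equal, with $\rho_K(p,q) = \diam_K(U)$.  As $\cC$ is connected, there are distinct members $A_1,\dots,A_n$ of $\cC$, with $n \geq 1$, and points $p = x_0,x_1,\dots,x_n = q$ such that $x_{i-1},x_i \in A_i$.  Let $T = \sum_i \rho(x_{i-1},x_i)$, and let $S$ be the sum of the $\rho_\epsilon$-diameters of the other members of $\cC$.  The shortcut that replaces $\cC$ saves at most $\Delta$, so by \eqref{e:mono},
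  \begin{align}
    T + S \leq \cost_\epsilon(\cC) \leq \rho_K(p,q) + \Delta \leq T + \Delta. \label{e:chain}
  \end{align}
  In particular $0 \leq S \leq \Delta < \epsilon$.  Every point of $\bigcup \cC$ lies in some $A_i$ or is linked to one by distinct members counted in $S$.  It is therefore within $\rho_\epsilon$-distance $2\epsilon$ of some $x_i$.  From \eqref{e:chain} we also get $T - \rho_K(p,q) \leq \Delta$ and $T \leq 203$.  So Lemma \ref{l:curvature} gives a horizontal line $L$ with
  \begin{align}
    \rho(x_i,L) \leq C\sqrt{\Delta}, \qquad i = 0,\dots,n. \label{e:near}
  \end{align}

  {\it Step 2: only one cluster meets $B_1(x,11)$.}  For such a cluster, some $x_i$ lies in $B_1(x,12)$, while $p$ and $q$ lie outside $B_1(x,100)$.  Hence its cost is at least $T \geq 176$.  If there were two such clusters, the shortcut replacing both would save at least $352 - 202 > \Delta$, which is impossible.

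  Every $z \in Z$ is within $\rho_\epsilon$-distance $\epsilon$ of a point of $\bigcup \cA$, and that point lies in $B_1(x,11)$.  So there is exactly one such cluster.  From now on $x_0,\dots,x_n$ and $L$ are its chain and its line.  By Step 1, every $z \in Z$ is within $\rho_\epsilon$-distance $3\epsilon$ of some $x_i$.

  \smallskip
  {\it Step 3: passing from the chain to $\Gamma$.}  We claim that
  \begin{align}
    \rho(z,L) \leq C \big( \sqrt{\Delta} + h(z,\epsilon) \big), \qquad z \in Z. \label{e:claim}
  \end{align}
  Choose $i$ with $\rho_\epsilon(z,x_i) \leq 3\epsilon$.  If $h(z,\epsilon) \geq \epsilon$, the claim follows from \eqref{e:near}.  Otherwise take any $\eta$ with $h(z,\epsilon) < \eta < \epsilon$.  Since $\rho_\epsilon(x_i,q) \geq 88$, there is a first $j > i$ with $\rho_\epsilon(x_i,x_j) \geq 6\epsilon$, and then $\rho_\epsilon(x_i,x_j) \leq 7\epsilon$.  Thus $x_i$, $x_j$ and $z$ lie in $\Gamma \cap B_\epsilon(z,10\epsilon)$.  By the definition of $h$, they are within $\rho_\epsilon$-distance $\eta$ of points $a$, $b$ and $z'$ on a common horizontal line.  We have
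  \begin{align*}
    4\epsilon \leq \rho_\epsilon(a,b) \leq 9\epsilon, \qquad \rho_\epsilon(a,z') \leq 5\epsilon.
  \end{align*}
  Hence $b = a \cdot u$ and $z' = a \cdot (tu)$ with $u \in V_1$, $|u| \leq 1$ and $|t| \leq 2$.  By \eqref{e:near} and $\rho \leq \rho_\epsilon$, both $a$ and $b$ are within $\rho$-distance $C\sqrt{\Delta} + \eta$ of $L$.  Lemma \ref{l:two-points} now gives
  \begin{align*}
    \rho(z,L) \leq \eta + \rho(z',L) \leq C(\sqrt{\Delta} + \eta).
  \end{align*}
  Letting $\eta$ decrease to $h(z,\epsilon)$ proves \eqref{e:claim}.

  It follows that $h(x,1) \leq C(\sqrt{\Delta} + \sup_Z h(\cdot,\epsilon))$.  To finish, choose $z \in Z$ at which $h(\cdot,\epsilon)$ is at least half of its supremum, and square.
\end{proof}

\subsection{Summing over scales} \label{s:sum}

We now fix $K = \max\{K_0,300,2C_1\}$ and put $r_k = K^{-k}r_0$.

\begin{corollary} \label{c:sum}
  We have $\sum_{k=0}^\infty H(r_k) \leq C\ell$.
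\end{corollary}

\begin{proof}
  Let $r \leq r_0$, let $\cA$ be an $(r/K)$-web, and let $X \subset \Gamma$ be $300r$-separated for $\rho_r$.  For $x \in X$, let $z_x$ be the point given by Proposition \ref{p:local}.  These points are $280r$-separated for $\rho_r$, hence $300r/K$-separated for $\rho_{r/K}$.  By Lemma \ref{l:savings},
  \begin{align*}
    \sum_{x \in X} \frac{h(x,r)^2}{r} &\leq C_1K \sum_{x \in X} \Delta(x) + \frac{C_1}{K} \sum_{x \in X} \frac{h(z_x,r/K)^2}{r/K} \\
    &\leq C_1K \big( \cost_{r/K}(\cA) - \Phi(Kr) \big) + \tfrac12 H(r/K).
  \end{align*}
  Taking the supremum over $X$ and the infimum over $\cA$ gives \eqref{e:intro}.  Sum it over $r = r_0,\dots,r_m$.  The terms in $\Phi$ telescope, and Lemma \ref{l:bounded} yields
  \[
    \frac12 \sum_{k=0}^m H(r_k) \leq C_1K \big( \Phi(r_m) + \Phi(r_{m+1}) \big) + \frac12 H(r_{m+1}) \leq (16C_1K + 100)\ell. \qedhere
  \]
\end{proof}

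\begin{proof}[Proof of Theorem \ref{th:necessity}]
  It remains to compare the integral with this sum.  Let $r = r_k$ and $t \in [r/K,r]$.  If $B(y,t)$ contains a point $x \in \Gamma$, then $B(y,t) \subset B_r(x,10r)$.  Applying Lemma \ref{l:layers} with lines that nearly attain $h(x,r)$, we get
  \begin{align}
    \hat{\beta}_\Gamma(y,t)^{2s} \leq C h(x,r)^2/r^2. \label{e:beta-h}
  \end{align}
  Select points $x_1,x_2,\dots$ as follows.  If $\Gamma_j = \Gamma \setminus \bigcup_{i<j} B_r(x_i,300r)$ is nonempty, pick $x_j \in \Gamma_j$ with $h(x_j,r) \geq \frac12 \sup_{\Gamma_j} h(\cdot,r)$.  These points are $300r$-separated for $\rho_r$, so the process stops by \eqref{e:count}.  For $x$ and $y$ as in \eqref{e:beta-h}, take the first $j$ with $x \in B_r(x_j,300r)$.  Then $h(x,r) \leq 2h(x_j,r)$, and $y$ lies in $B_r(x_j,301r)$, which has measure $Cr^Q$ by \eqref{e:scale}.  Hence
  \begin{align*}
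    \int_G \hat{\beta}_\Gamma(y,t)^{2s} \,dy \leq Cr^{Q-2} \sum_j h(x_j,r)^2 \leq Cr^{Q-1}H(r).
  \end{align*}
  Integrate against $t^{-Q}dt$ over $[r/K,r]$ and sum over $k$.  By Corollary \ref{c:sum}, the radii $t \leq r_0$ contribute at most $C\ell$ to $\hat{\beta}(\Gamma)$.

  For $t \geq r_0 = cD$, any horizontal line meeting $\Gamma$ shows that $\hat{\beta}_\Gamma(y,t)^{2s} \leq C(D/t)^2$.  Moreover $\hat{\beta}_\Gamma(\cdot,t)$ vanishes outside a ball of radius $t + D \leq Ct$.  So these radii contribute at most $C\int_{cD}^\infty (D/t)^2 \,dt \leq CD$.  Since $D \leq \ell$, the proof is complete.
\end{proof}

\section{Sufficiency}

The $\Hd^1$ measure of a curve is at most the length of any parameterization.  So the following theorem gives part (2) of Theorem \ref{th:main}.

\begin{theorem} \label{th:sufficiency}
  If $\diam(E) + \hat{\beta}(E) < \infty$, then $E$ is contained in the image of a path of length at most $C(\diam(E) + \hat{\beta}(E))$.
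\end{theorem}

We work with finite sets until the last step.  An {\it $r$-network} on a finite set $F \subset G$ is a connected family with union $F$ whose members are of two kinds:
\begin{itemize}
  \item {\it pieces}, which are sets $A$ with $\diam(A) \leq r$, and have cost $w(A) := \diam(\pi_1(A))$;
  \item {\it bridges}, which are pairs $\{x,y\}$, and have cost $\frac15 d(x,y)$.
\end{itemize}
The cost of a network is the sum of the costs of its members.

The first lemma cuts a flat piece in two.  It adapts \cite[Lemma 10.5.2]{BP}, from which we also take the idea of charging bridges a fraction of their length.

\begin{lemma} \label{l:cut}
  Let $A$ be a finite set with $\frac34 r < \diam(A) \leq r$.  Let $L$ be a horizontal line such that $d(z,L) \leq r/100$ and $d(\pi_1(z),\pi_1(L)) \leq \eta$ for all $z \in A$.  Then $w(A) \geq \frac23 r$, and there is a $\frac34 r$-network on $A$ of cost at most $w(A) + 18\eta^2/r$.
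\end{lemma}

\begin{proof}
  Let $v \in V_1$ be a unit direction of $L$, and put $\phi(z) = \langle \pi_1(z),v \rangle$.  This function is $1$-Lipschitz on $G$ and isometric on $L$, so
  \begin{align}
    d(z,z') \leq |\phi(z) - \phi(z')| + r/25, \qquad z,z' \in A. \label{e:phi}
  \end{align}
  Thus the smallest interval $I$ containing $\phi(A)$ satisfies $\frac23 r \leq |I| \leq w(A) \leq r$.

  Let $J \subset I$ be a closed interval that contains an endpoint of $I$ and has $\frac13|I| \leq |J| \leq \frac23|I|$.  The set $A_J = A \cap \phi^{-1}(J)$ is nonempty, and $\diam(A_J) \leq \frac34 r$ by \eqref{e:phi}.  Pythagoras' theorem in $V_1$ gives
  \begin{align*}
    w(A_J) \leq \sqrt{|J|^2 + 4\eta^2} \leq |J| + 2\eta^2/|J| \leq |J| + 9\eta^2/r.
  \end{align*}
  If $\phi(z)$ lies in the middle third of $I$ for some $z \in A$, split $I$ at $\phi(z)$ into closed intervals $J$ and $J'$.  The pieces $A_J$ and $A_{J'}$ share the point $z$ and form the required network.  Otherwise let $J$ and $J'$ be the outer thirds of $I$, and join $A_J$ to $A_{J'}$ by a bridge.  The bridge costs at most $r/5 \leq |I|/3$, so the total is again at most $|I| + 18\eta^2/r$.
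\end{proof}

Fix a nonempty finite set $F \subset E$, and let $\Psi(r)$ be the infimum of the costs of $r$-networks on $F$.

\begin{proposition} \label{p:refine}
  If $X$ is a maximal $r$-separated subset of $F$ for $d$, then
  \begin{align*}
    \Psi(\tfrac34 r) \leq \Psi(r) + Cr \sum_{x \in X} \hat{\beta}_E(x,2r)^{2s}.
  \end{align*}
\end{proposition}

\begin{proof}
  By doubling, there is a constant $N$ such that each set $F \cap B(x,2r)$, $x \in X$, splits into at most $N$ nonempty sets of diameter at most $\frac34 r$.  Joining them by fewer than $N$ bridges gives a $\frac34 r$-network on $F \cap B(x,2r)$ of cost at most $2Nr$.  We call it the {\it crude network} at $x$.

  Now take any $r$-network on $F$.  Assign each of its pieces of diameter greater than $\frac34 r$ to one point $x \in X$ for which $B(x,2r)$ contains the piece.  Let $\cC_x$ be the family of pieces assigned to $x$, and fix any $b_x > \hat{\beta}_E(x,2r)^{2s}$.  We replace each nonempty $\cC_x$ in one of three ways.

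  If $b_x \geq 200^{-2s}$, replace $\cC_x$ by the crude network.  The cost rises by at most $2Nr \leq Cb_xr$.

  If $b_x < 200^{-2s}$, the terms $i = s$ and $i = 1$ of \eqref{e:strat} show that Lemma \ref{l:cut} applies to every $A \in \cC_x$, with $\eta = 2r\sqrt{b_x}$.  When $\#\cC_x \geq 3N$, the pieces of $\cC_x$ cost at least $3N \cdot \frac23 r = 2Nr$ in total.  We then replace $\cC_x$ by the crude network, and the cost does not rise.  When $\#\cC_x < 3N$, we replace each of its pieces by the network of Lemma \ref{l:cut}.  The cost rises by at most $3N \cdot 72b_xr$.

  In every replacement, the new family is connected and its union contains the removed pieces.  So the whole family still has union $F$, and it stays connected by Lemma \ref{l:replace}.  We end with a $\frac34 r$-network on $F$, having added at most $Cr\sum_x b_x$ to the cost.  Take the infimum over the $b_x$ and the original network.
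\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sufficiency}]
  We may assume $\diam(E) > 0$.  Let $X$ be as in Proposition \ref{p:refine}.  For $y \in B(x,r/2)$ and $t \in [3r,4r]$ we have $B(x,2r) \subset B(y,t)$, and so $\hat{\beta}_E(x,2r) \leq 2\hat{\beta}_E(y,t)$.  The balls $B(x,r/2)$, $x \in X$, are disjoint.  Averaging over $y$ and $t$ gives
  \begin{align*}
    \Psi(\tfrac34 r) \leq \Psi(r) + C \int_{3r}^{4r} \int_G \hat{\beta}_E(y,t)^{2s} \,dy \,\frac{dt}{t^Q}.
  \end{align*}
  Apply this with $r = (3/4)^k\diam(E)$ for $k = 0,1,\dots$.  The intervals $(3r,4r)$ are disjoint, and the single piece $F$ shows that $\Psi(\diam(E)) \leq \diam(E)$.  So for all these $r$ there is an $r$-network on $F$ of cost at most
  \begin{align*}
    W := C(\diam(E) + \hat{\beta}(E)).
  \end{align*}
  When $r$ is small, all pieces are single points.  The bridges are then the edges of a connected graph on $F$ of total length at most $5W$.  Walking around a spanning tree along geodesics gives a path through $F$ of length at most $10W$.

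  Finally, take increasing finite sets $F_n \subset E$ whose union is dense in $E$.  Parameterize the corresponding paths as $10W$-Lipschitz maps on $[0,1]$.  By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a $10W$-Lipschitz path.  Its image is closed and contains every $F_n$, so it contains $E$.
\end{proof}

This argument uses only the first and last terms of \eqref{e:strat}, and the last only through a fixed threshold.  Projected and ordinary $\beta$-numbers play similar roles in the work of F\"assler, Pinamonti and Zambanini \cite{FPZ} on Ahlfors regular sets in Heisenberg groups.

\end{document}
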